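\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\fS}{\mathfrak S}\newcommand{\fF}{\mathfrak F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Conf}{\mathrm{Conf}}\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\crit}{\mathrm{crit}}

\title{An h-principle for complements of bifurcation diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bifurcation diagram of an isolated singularity of a holomorphic function consists of the perturbations with a degenerate critical point or a repeated critical value. We show that the integral cohomology of its complement stabilises as the order of the singularity grows, and we compute the stable rational cohomology ring in any number of variables. When the number of variables also tends to infinity, we identify the stable integral cohomology with that of an explicit double loop space. This answers a question of Arnold.
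\end{abstract}

\maketitle

\section{Introduction}

This paper is about the space of generic perturbations of a critical point of a holomorphic function. We compute its cohomology in a range of degrees by comparing it with spaces built from continuous sections of a jet bundle.

Let $f\colon(\C^n,0)\to(\C,0)$ be a germ with an isolated critical point of Milnor number $\mu$. A generic small perturbation of $f$ has $\mu$ non-degenerate critical points with $\mu$ distinct values. The other perturbations form a hypersurface in the base of a versal unfolding, called the \emph{bifurcation diagram of functions}. It is the union of the \emph{caustic}, where a critical point degenerates, and the \emph{Maxwell stratum}, where two critical points have the same value. We write
\[ M(f)\subset\Mor(f) \]
for the complements of the bifurcation diagram and of the caustic.

If a singularity $g$ occurs in a perturbation of $f$, there is an adjacency map $M(g)\to M(f)$. Arnold asked for the stable Betti numbers and the stable cohomology ring of these complements as the singularity becomes more complicated, both for fixed $n$ and for $n\to\infty$. (See \cite[Problems 1975-19 and 1998-8]{ArnP}.)

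Our main theorem says that, in a range of degrees, the critical values behave as free parameters. Let $\widetilde\Mor(f)\to\Mor(f)$ be the cover obtained by ordering the critical points, and let $\Conf$ denote ordered configuration spaces.

\begin{theorem}[see Theorem~\ref{thm:main}]
If $f$ vanishes to order at least $d$, the map
\[ M(f)\longrightarrow\widetilde\Mor(f)\times_{\fS_\mu}\Conf_\mu(\C) \]
which records the critical values induces an isomorphism in integral cohomology in degrees $*\le\frac d6-2$. So does every adjacency map between singularities of order at least $d$ in $n$ variables.
\end{theorem}

\subsection{Background and applications}

Let $\Lambda_n\simeq U(n)/O(n)$ be the space of invertible complex symmetric $n\times n$ matrices. For two related hypersurfaces, Arnold's question was answered by Vassiliev.

\begin{theorem}[Vassiliev, \cite{Vas}]
For singularities in $n$ variables, the stable cohomology of the complement of the discriminant is that of $\Omega^{2n}S^{2n+1}$. The stable cohomology of $\Mor(f)$ is that of $\Omega^{2n}\Sigma^{2n}\Lambda_n$.
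\end{theorem}

Both hypersurfaces are defined by a condition on the jet at a single point, whereas the Maxwell stratum involves pairs of points. For a simple singularity, $M(f)$ is a finite cover of the unordered configuration space of $\C$ \cite{Loo}. The cohomology of $M(f)$ in one variable was studied by Nekrasov \cite{Nek}, and we claim no novelty in that case. Hurwitz spaces are global relatives of the one-variable problem; see \cite{Bia,Wen} for recent work on them. To our knowledge the stable cohomology of $M(f)$ had not been computed for any $n\ge2$.

To state the answer, put $G_n=\Lambda_n\times\Omega\Sigma^{2n}\Lambda_n$. Let $D_k\subset H^*(\Conf_k(\C))$ be spanned by those products of the standard generators $\omega_{ab}$ in which each of the $k$ indices occurs.

\begin{theorem}[see Theorem~\ref{thm:rational}]
In $n$ variables, the stable rational cohomology ring of $M(f)$ is
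\[ H^*(\Omega^{2n}\Sigma^{2n}\Lambda_n;\Q)\otimes\bigoplus_{k\ge0}\Big(H^*(\Conf_k(\C^n)\times G_n^k;\Q)\otimes D_k\Big)^{\fS_k}, \]
with the product \eqref{eq:product}.
\end{theorem}

Corollary~\ref{cor:series} gives a generating series for the second factor. In the limit $n\to\infty$ we obtain the answer with integer coefficients. Write $Q=\Omega^\infty\Sigma^\infty$ and $\Lambda_\infty\simeq U/O$. The maps $S^{2n}\wedge(\Lambda_n)_+\to S^{2n}$, $(v,h)\mapsto hv$, define an infinite loop map $\delta\colon Q(\Lambda_{\infty+})\to QS^0$. Set
\[ \fF=\operatorname{hofib}\Big(\Omega^2\Sigma^2(\Lambda_{\infty+})\longrightarrow Q(\Lambda_{\infty+})\overset{\delta}{\longrightarrow}QS^0\Big). \]

\begin{theorem}[see Theorem~\ref{thm:limit}]
If $f$ has order at least $d$ in $n$ variables, the rings $H^*(M(f);\Z)$ and $H^*(\fF;\Z)$ are isomorphic in degrees $*\le\min(\frac d6-2,\,n-2)$.
\end{theorem}

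For fixed $n$ we prove that the integral groups stabilise, but we give a closed formula only rationally. We have not tried to make the ranges sharp.

Our method comes from Aumonier's h-principle for complements of discriminants \cite{Aum}, which builds on work of Vassiliev \cite{Vas}, Mostovoy \cite{Mos} and Vok\v r\'inek \cite{Vok}. One resolves the bad locus by simplices spanned by singular points. Interpolation of jets shows that the first steps of the resolution are the same for holomorphic and continuous sections, and a dimension count disposes of the rest. Marked points were added to that argument by Aumonier and Das \cite{AD}.

Two changes are needed here. We work in a small neighbourhood of $f$, where jets cannot be prescribed arbitrarily; this is dealt with in Proposition~\ref{prop:germ}. We also impose equalities between values at different points. These are linear, so they do not affect the h-principle. This lets us treat the Maxwell stratum with a Leray spectral sequence of the kind used by Totaro \cite{Tot}.

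\section{Statement of the main theorem}

We first fix models for the spaces involved. For the standard facts on finite determinacy and versal unfoldings we refer to \cite{AGV}. Coefficients are integral unless stated otherwise. We write $[k]=\{1,\dots,k\}$.

By finite determinacy we may take $f$ to be a polynomial. Let $B$ be a closed ball about $0$ containing no other critical point of $f$. Choose $L\ge\max(\deg f,\mu)$, and let $\cP$ be the vector space of polynomials of degree at most $L$. It is a versal unfolding at any critical point of Milnor number at most $\mu$, because the Jacobian ideal then contains the $\mu$-th power of the maximal ideal.

Let $U_\eta(F_0)\subset\cP$ be the open ball of radius $\eta$ about $F_0$. We take $\varepsilon$ so small that no $F\in U_\varepsilon(f)$ has a critical point in $B$ outside the interior of $\frac12B$. From now on, critical points are those in $B$. There are $\mu$ of them, counted with multiplicity.

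\begin{definition}
We let $\Mor(f)\subset U_\varepsilon(f)$ consist of the polynomials whose critical points are non-degenerate, and $M(f)\subset\Mor(f)$ of those whose critical values are moreover distinct.
\end{definition}

For small $\varepsilon$, these homotopy types depend only on the germ $f$ and agree with those defined by any other versal unfolding.

\begin{definition}
A polynomial $F_0\in U_\varepsilon(f)$ \emph{presents} a germ $g$ if
\begin{enumerate}
\item $F_0-F_0(p)$ is right equivalent to $g$ at some critical point $p$;
\item its other critical points are non-degenerate, with values distinct from each other and from $F_0(p)$.
\end{enumerate}
For small $\eta$, the space $M(f)\cap U_\eta(F_0)$ is then a model for $M(g)$. Its inclusion in $M(f)$ is the \emph{adjacency map}.
\end{definition}

Every $g$ is presented by a perturbation of $x_1^D+\dots+x_n^D$ when $D$ and $L$ are large. Indeed, take $g$ polynomial, add $g(tx)$ with $t$ small, and then add a small general polynomial of order at least $D$. So any two singularities in $n$ variables can be compared through a third, of arbitrarily large order.

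If a space $X$ carries a $\mu$-sheeted cover, let $\widetilde X$ be the associated principal $\fS_\mu$-bundle and put
\[ X_k=\widetilde X/\fS_{\mu-k},\qquad X[\C]=\widetilde X\times_{\fS_\mu}\Conf_\mu(\C). \]
The critical points form such a cover of $\Mor(f)$.

\begin{theorem}\label{thm:main}
Let $f$ have order at least $d$. The following maps induce isomorphisms in cohomology in degrees $*\le\frac d6-2$:
\begin{enumerate}
\item the map $M(f)\to\Mor(f)[\C]$ given by the critical values;
\item every adjacency map $M(g)\to M(f)$ with $g$ of order at least $d$.
\end{enumerate}
\end{theorem}

\subsection{Plan of the proof}

In Section~\ref{sec:res} we use a truncated simplicial resolution to compare families of sections with marked points. In Section~\ref{sec:fam} we apply this to perturbations of a germ and to continuous sections. The result is an h-principle for each multiple intersection of branches of the Maxwell stratum. Section~\ref{sec:ss} assembles these into a proof of Theorem~\ref{thm:main}, and Section~\ref{sec:app} computes the stable cohomology.

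\section{Resolution of the degenerate locus}\label{sec:res}

Let $\Sym$ be the space of complex symmetric $n\times n$ matrices, and put
\[ J=\C^n\times\Sym,\qquad T=\{0\}\times(\Sym-\Lambda_n). \]
For a holomorphic function $F$ we write $jF=(\nabla F,\operatorname{Hess}F)$. It takes a value in $T$ exactly at the degenerate critical points.

\begin{definition}
A \emph{$k$-marked family} is an oriented semi-algebraic $C^1$ manifold $Z$ of pure dimension, with semi-algebraic $C^1$ maps
\[ Z\times B\to J,\quad(z,y)\mapsto s_z(y),\qquad\text{and}\qquad Z\to\Conf_k(\mathring B),\quad z\mapsto(x_a(z))_a, \]
such that $s_z(x_a(z))\in\{0\}\times\Sym$ and $s_z(\partial B)\cap T=\emptyset$. We put $\Sing(z)=s_z^{-1}(T)$. We let $\Sigma\subset Z$ be the closed subset where $\Sing(z)$ is non-empty.
\end{definition}

A \emph{type} $\theta$ consists of a subset $I\subset[k]$, an integer $j\ge0$, and a rank in $\{0,\dots,n-1\}$ for each element of $I$ and of $[j]$. Its \emph{size} is $|\theta|=|I|+j$. Let $Z^{(j)}\subset Z\times\mathring B^j$ be the open set where the $k+j$ points $x_a(z),y_b$ are distinct. Evaluating $s_z$ at the $x_a$ with $a\in I$ and at the $y_b$ gives a map
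\[ \ev\colon Z^{(j)}\longrightarrow\Conf_{k+j}(\mathring B)\times\Sym^I\times J^j. \]
Let $C_\theta$ be the submanifold of the target on which the $\C^n$-components vanish and all matrices have the prescribed ranks. Put $P_\theta(Z)=\ev^{-1}(C_\theta)$.

\begin{definition}
The family $Z$ is \emph{$N$-flexible} if, for every type with $0\le|\theta|\le N$, the map $\ev$ is a submersion and $P_\theta(Z)\to C_\theta$ is a weak equivalence.
\end{definition}

Each rank condition has real codimension at least $2$, so in that case
\begin{equation}\label{eq:dim}
\dim P_\theta(Z)\le\dim Z-2|\theta|.
\end{equation}

\begin{proposition}\label{prop:compare}
Let $N\ge2$, and let $\varphi\colon Z\to Z'$ be a $C^1$ map of $N$-flexible $k$-marked families which preserves the sections and the marked points. Then $Z-\Sigma\to Z'-\Sigma'$ induces an isomorphism in homology in degrees $*\le N-2$.
\end{proposition}

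The proof occupies the rest of this section.

\subsection{The resolution and the Gysin map}

Choose a Veronese embedding $\iota$ of $B$ in a real affine space under which any $2N$ points are affinely independent. Let $R$ be the space of pairs $(z,u)$ such that $u$ lies in the convex hull of $\iota(S)$ for some $S\subset\Sing(z)$ with $1\le|S|\le N$. It is semi-algebraic, and the projection $\tau\colon R\to Z$ is proper with image $\Sigma$. Define $\tau'\colon R'\to Z'$ in the same way, so that $R=Z\times_{Z'}R'$.

For a bounded complex of sheaves $K$ on $Z'$, put
\[ h_q(K)=H_c^{\dim Z-q}(Z;\varphi^*K),\qquad h'_q(K)=H_c^{\dim Z'-q}(Z';K). \]
The orientations give $\varphi^!\Z\cong\Z[\dim Z-\dim Z']$. The natural map $\varphi^*K\otimes\varphi^!\Z\to\varphi^!K$ \cite[Chapter III]{KS} therefore yields a Gysin map
\[ \gamma_K\colon h_q(K)\longrightarrow h'_q(K), \]
which is natural in $K$ and compatible with long exact sequences.

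We use the following description of it. Suppose that $e\colon P'\to Z'$ is a $C^1$ map from a manifold, transverse to $\varphi$, and put $P=Z\times_{Z'}P'$. For $K=Re_!\Z$, base change and Poincar\'e duality identify $\gamma_K$, up to sign and a shift of degree, with
\begin{equation}\label{eq:gysin}
H_*(P;o)\longrightarrow H_*(P';o),
\end{equation}
where $o$ is the orientation system of $P'$. Indeed, factor $\varphi$ through its graph. The Gysin map is the product with a Thom class followed by integration along the fibres, and by transversality the Thom class pulls back to the Thom class. There is no shift when $e$ is an open inclusion.

\subsection{The steps of the filtration}

\begin{lemma}\label{lem:first}
The map $\gamma_K$ is an isomorphism in all degrees for $K=\Z_{Z'}$ and for $K=R\tau'_*\Z$.
\end{lemma}

\begin{proof}
Flexibility for the type of size $0$ shows that $\varphi$ is a weak equivalence. This gives the first case.

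Each point $(z,u)\in R'$ has a unique minimal set $S$. Filter $R'$ by closed subsets, first by increasing $|S|$, then by decreasing number of marked points in $S$, and then by increasing sum of the ranks at the points of $S$. Each successive difference is a disjoint union of manifolds
\[ P'=\big(P_\theta(Z')\times\mathring\Delta^{|\theta|-1}\big)/\operatorname{Aut}(\theta),\qquad1\le|\theta|\le N. \]
Here $\operatorname{Aut}(\theta)$ permutes the unmarked points of equal rank, and it acts freely.

The map $\ev$ for $Z$ is a submersion and factors through the one for $Z'$. Hence $\varphi$ is transverse to $P'\to Z'$, and the fibre product $P$ is the corresponding stratum of $R$. Both $P_\theta(Z)$ and $P_\theta(Z')$ are weakly equivalent to $C_\theta$, so $P\to P'$ is a weak equivalence and \eqref{eq:gysin} is an isomorphism. The five lemma finishes the proof.
\end{proof}

\subsection{The remainder}

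Let $\mathcal K$ be the cone of $\Z_{\Sigma'}\to R\tau'_*\Z$.

\begin{lemma}\label{lem:last}
We have $h_q(\mathcal K)=h'_q(\mathcal K)=0$ for $q\le N$.
\end{lemma}

\begin{proof}
By proper base change, $\varphi^*\mathcal K$ is the cone of $\Z_\Sigma\to R\tau_*\Z$. It thus suffices to treat $Z$. Let $Z_{>N}$ be the semi-algebraic set where $|\Sing(z)|>N$. Over $\Sigma-Z_{>N}$ the fibres of $\tau$ are simplices, so the stalks of the cone vanish outside $Z_{>N}$.

Every point of $\tau^{-1}(Z_{>N})$ lies in a closed simplex spanned by exactly $N$ distinct singular points. This set is therefore contained in the image of $\bigsqcup_{|\theta|=N}P_\theta(Z)\times\Delta^{N-1}$. By \eqref{eq:dim},
\[ \dim\tau^{-1}(Z_{>N})\le\dim Z-N-1,\qquad\dim Z_{>N}\le\dim Z-2N. \]
Choose a finite semi-algebraic stratification of $Z$ compatible with $Z_{>N}$ \cite[Chapter 9]{BCR}. For a stratum $V\subset Z_{>N}$ there is an exact sequence
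\[ H_c^a(\tau^{-1}V)\longrightarrow H_c^a(V;\varphi^*\mathcal K)\longrightarrow H_c^{a+1}(V). \]
Its outer terms vanish for $a\ge\dim Z-N$. Induction over the strata gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
By the two lemmas, $\gamma_K$ is an isomorphism for $K=\Z_{\Sigma'}$ in degrees $q\le N-1$. Apply the five lemma to $0\to\Z_{Z'-\Sigma'}\to\Z_{Z'}\to\Z_{\Sigma'}\to0$. We find that $\gamma_K$ is an isomorphism for $K=\Z_{Z'-\Sigma'}$ and $q\le N-2$. By \eqref{eq:gysin} this is the assertion.
\end{proof}

\section{Holomorphic and continuous families}\label{sec:fam}

Fix a semi-algebraic $C^1$ function $\rho\colon B\to[0,1]$ which equals $1$ on $\frac12B$ and vanishes exactly on $\partial B$. For $F\in U_\varepsilon(f)$, put
\[ s_F=jf+\rho\cdot(jF-jf). \]
Since $U_\varepsilon(f)$ is convex, the first component of $s_F$ has no zero outside the interior of $\frac12B$. On $\frac12B$ we have $s_F=jF$, and on $\partial B$ we have $s_F=jf$.

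\subsection{Perturbations of a germ}

Let $F_0\in U_\varepsilon(f)$ have a critical point $p$ at which $F_0-F_0(p)$ vanishes to order at least $d$. Assume that its other critical points are non-degenerate. Let $B'\subset B$ be a closed ball about $p$ containing none of them. The main example is $F_0=f$ with $B'=B$.

For a set partition $\pi$ of $[k]$ and small $\eta$, let
\[ Z_\pi\subset U_\eta(F_0)\times\Conf_k(\mathring B') \]
consist of the pairs $(F,x)$ such that every $x_a$ is a critical point of $F$, and $F(x_a)=F(x_b)$ whenever $a$ and $b$ lie in the same block. We equip it with the sections $s_F$. Then
\[ M_\pi(F_0):=Z_\pi-\Sigma \]
is the subset where $F\in\Mor(f)$. For the partition into singletons, $M_\pi(f)=\Mor(f)_k$.

\begin{proposition}\label{prop:germ}
If $3(k+N)\le d$ and $\eta$ is small enough, then $Z_\pi$ is an $N$-flexible $k$-marked family.
\end{proposition}

\begin{proof}
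Let $|\theta|\le N$ and put $m=k+j$. Polynomials of degree at most $3m-1$ realise arbitrary $2$-jets at $m$ distinct points, and $L\ge d\ge3m$. So $Z_\pi$ and $Z_\pi^{(j)}$ are open subsets of complex affine bundles over configuration spaces. As $\rho>0$ on $\mathring B$, the map $\ev$ is the restriction of a fibrewise affine surjection, and hence a submersion.

It remains to show that $P(\eta):=P_\theta(Z_\pi)\to C_\theta$ is a weak equivalence. Expand $F_0-F_0(p)$ in monomials in $y-p$. Each is a product of at least $3m$ linear factors $y_c-p_c$. Given $w=(w_1,\dots,w_m)\in(\C^n)^m$, replace $p$ by $w_1$ in the first three factors of each monomial, by $w_2$ in the next three, and so on. Adding back $F_0(p)$, we obtain $F_w\in\cP$ with two properties:
\begin{enumerate}
\item $F_w-F_0(p)$ vanishes to order at least $3$ at each $w_a$;
\item $F_w\to F_0$ as $w\to(p,\dots,p)$.
\end{enumerate}

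Let $P(\eta,r)\subset P(\eta)$ and $C_\theta(r)\subset C_\theta$ be the subsets where all $m$ points lie at distance less than $r$ from $p$. Take $r$ so small that this ball lies in $B'\cap\frac12B$, and that $F_w\in U_\eta(F_0)$ for all such $w$. We claim that $P(\eta,r)\to C_\theta(r)$ is a weak equivalence.

Its source is open in an affine bundle over $C_\theta(r)$ and has convex fibres. It is therefore homotopy equivalent to its image $O$, which is open. Write a point of $C_\theta(r)$ as $(w,h)$, where $h$ is the tuple of matrices. If $F$ lies over $(w,h)$ and $0<t\le1$, then $(1-t)F_w+tF$ lies over $(w,th)$. So $O$ is preserved by scaling down $h$.

Given any $(w,h)\in C_\theta(r)$, choose $H\in\cP$ whose $1$-jet vanishes at all the $w_a$ and whose Hessians at the relevant points are $h$. Then $F_w+tH$ lies over $(w,th)$ and belongs to $U_\eta(F_0)$ for small $t>0$. Thus scaling moves every compact subset of $C_\theta(r)$ into $O$, which proves the claim. The inclusion $C_\theta(r)\subset C_\theta$ is also a homotopy equivalence.

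As $F\to F_0$, the critical points of $F$ in $B'$ and its degenerate critical points all tend to $p$. For $\eta'$ small, and then $r'$ small, we thus have
\[ P(\eta',r')\subset P(\eta')\subset P(\eta,r)\subset P(\eta). \]
The composite of the first two inclusions is a weak equivalence by the claim. The composite of the last two is a homotopy equivalence for small $\eta$, by semi-algebraic triviality \cite[Theorem 9.3.2]{BCR} applied to the distance from $F_0$. By the two-out-of-six property all three are weak equivalences, and hence so is $P(\eta)\to C_\theta$. There are finitely many types, so one $\eta$ serves for all.
\end{proof}

\subsection{Continuous sections}

Put $\Phi=J-T$. Let $\Gamma$ be the space of continuous maps $B\to\Phi$ which equal $jf$ on $\partial B$, and define
\[ Y_k=\big\{(s,x)\in\Gamma\times\Conf_k(\mathring B)\ \big|\ s(x_a)\in\{0\}\times\Lambda_n\text{ for all }a\big\}. \]

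\begin{theorem}\label{thm:marked}
For small $\eta$, the map $M_\pi(F_0)\to Y_k$, $(F,x)\mapsto(s_F,x)$, induces an isomorphism in homology in degrees $*\le\lfloor d/3\rfloor-k-2$.
\end{theorem}

\begin{proof}
Put $N=\lfloor d/3\rfloor-k$; we may assume $N\ge2$. For $\ell\ge L$, let $E_\ell$ be the affine space of maps $jf+\rho u$, where $u\colon B\to J$ is a real polynomial map of degree at most $\ell$. Let $Z_\ell\subset E_\ell\times\Conf_k(\mathring B)$ be defined by the conditions $s(x_a)\in\{0\}\times\Sym$.

Elements of $E_\ell$ take arbitrary values at any $k+N$ interior points. So $Z_\ell$ is a complex affine bundle over $\Conf_k(\mathring B)$, and each map $\ev$ is the projection of an affine bundle. Thus $Z_\ell$ is $N$-flexible. By Propositions~\ref{prop:compare} and~\ref{prop:germ}, the map $M_\pi(F_0)\to Z_\ell-\Sigma$ is a homology isomorphism in the stated range, for every $\ell\ge L$.

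It remains to see that the spaces $Z_\ell-\Sigma$ exhaust $Y_k$ up to weak equivalence. Let $t\mapsto(s_t,x_t)$ be a map $(D^q,S^{q-1})\to(Y_k,Z_\ell-\Sigma)$. There is $\alpha>0$ such that every map within $\alpha$ of some $s_t$ avoids $T$. By the Weierstrass theorem, $\bigcup E_\ell$ is dense among all continuous maps $B\to J$ with boundary values $jf$.

After correcting finitely many values, we thus find for each $t$ an element of some $E_{\ell'}$ which lies within $\alpha$ of $s_t$ and satisfies the conditions at $x_t$. This choice extends continuously to a neighbourhood of $t$, because $Z_{\ell'}$ is an affine bundle. The requirements are convex, so a partition of unity gives a global choice with a single $\ell'\ge\ell$. The linear homotopy from $s_t$ to this choice stays in $Y_k$. Over $S^{q-1}$ it stays in $Z_{\ell'}-\Sigma$.
\end{proof}

\section{Comparison of Leray spectral sequences}\label{sec:ss}

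We recall the cohomology of $\Conf_\mu(\C)$ from \cite{Arn,Bri}. It is generated by classes $\omega_{ab}$ of degree $1$. The non-zero monomials are those whose graph is a forest. For a partition $\pi$ of $[\mu]$, let $A_\pi$ be the span of the monomials whose connected components are the blocks of $\pi$. It lies in degree $\mu-|\pi|$, where $|\pi|$ is the number of blocks. Let $L_\pi\subset\C^\mu$ be the subspace of vectors which are constant on each block. Then
\[ H^*(\Conf_\mu(\C))=\bigoplus_\pi A_\pi. \]
The cohomology of the part of $\Conf_\mu(\C)$ near a point $c\in\C^\mu$ is the sum of those $A_\pi$ with $c\in L_\pi$, and the other summands restrict to zero. For the inclusion $\iota\colon\Conf_\mu(\C)\to\C^\mu$ we therefore have an equivariant isomorphism
\[ R^p\iota_*\Z\cong\bigoplus_{\mu-|\pi|=p}(A_\pi)_{L_\pi}. \]

Now let $V$ be a manifold with a free $\fS_\mu$-action, and let $c\colon V\to\C^\mu$ be an equivariant submersion. The formula above pulls back along $c$. Each orbit of partitions has a representative made of a partition $\pi$ of some $[k]$ without singletons, together with $\mu-k$ singletons. Here $p=k-|\pi|$, so $k\le2p$. The stabiliser is $\fS_\pi\times\fS_{\mu-k}$, where $\fS_\pi\subset\fS_k$ is the stabiliser of $\pi$, and the second factor acts trivially on $A_\pi$.

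Put $V_\pi=c^{-1}(L_\pi)/\fS_{\mu-k}$. The Leray spectral sequence of the inclusion into $V/\fS_\mu$ takes the form
\begin{equation}\label{eq:leray}
E_2^{q,p}=\bigoplus_{k\le2p}\ \bigoplus_{[\pi]}H^q(V_\pi/\fS_\pi;A_\pi)\ \Longrightarrow\ H^{p+q}\big(c^{-1}(\Conf_\mu(\C))/\fS_\mu\big).
\end{equation}
It is natural for equivariant maps over $\C^\mu$.

\begin{lemma}\label{lem:ss}
Let $V\to V'$ be such a map and let $i\ge0$. Suppose that, for each $\pi$ of degree $p\le i+1$, the map $V_\pi\to V'_\pi$ is a homology isomorphism in degrees at most $i+1-p$. Then the map on abutments is an isomorphism in degrees at most $i$.
\end{lemma}

\begin{proof}
The relative homology of $V_\pi\to V'_\pi$ vanishes in degrees at most $i+1-p$. Hence so does the relative cohomology of the quotients by $\fS_\pi$, with coefficients in any $\fS_\pi$-module. The map on $E_2$ is thus bijective in total degree at most $i$ and injective in total degree $i+1$. This property passes to every later page.
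\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $i\le\frac d6-2$, so that $\lfloor d/3\rfloor\ge2i+4$. For $p\le i+1$ and $k\le2p$ we have
\begin{equation}\label{eq:range}
\lfloor d/3\rfloor-k-2\ge2(i+1-p)\ge i+1-p.
\end{equation}
Let $V=\widetilde\Mor(f)$, and let $c$ be the map of critical values. The derivative of the $a$-th critical value in the direction $H\in\cP$ is $H(x_a)$. Since $L\ge\mu$, the map $c$ is a submersion. We have $V_\pi=M_\pi(f)$, and the abutment of \eqref{eq:leray} is $H^*(M(f))$.

For (1), let $V'=V\times\C^\mu$ with its projection to $\C^\mu$, and map $V$ to $V'$ as the graph of $c$. The abutment for $V'$ is $H^*(\Mor(f)[\C])$, and $V'_\pi$ is a vector bundle over $\Mor(f)_k$. The map $V_\pi\to V'_\pi$ is thus equivalent to the inclusion $M_\pi(f)\subset\Mor(f)_k$. Both spaces map compatibly to $Y_k$. By Theorem~\ref{thm:marked} and \eqref{eq:range}, Lemma~\ref{lem:ss} applies.

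For (2), let $F_0$ present $g$ at the point $p$, and let $V''\subset V$ be the part lying over $U_\eta(F_0)$. For small $\eta$, only critical points near $p$ can share a value. Hence $V''_\pi=M_\pi(F_0)$. This space and $M_\pi(f)$ again map compatibly to $Y_k$, and we conclude in the same way.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{A fixed number of variables}

We start with the homotopy type of $Y_k$. The space $\Phi$ is the union of $(\C^n-0)\times\Sym$ and $\C^n\times\Lambda_n$. It is therefore equivalent to the join
\[ S^{2n-1}*\Lambda_n\simeq\Sigma^{2n}\Lambda_n, \]
and the inclusion $\Lambda_n\to\Phi$ is null-homotopic. As $\Phi$ is $2n$-connected, the boundary condition defining $\Gamma$ is null-homotopic, so $\Gamma\simeq\Omega^{2n}\Sigma^{2n}\Lambda_n$.

Fix $b\in\partial B$. The homotopy fibre of $\Lambda_n\to\Phi$ over $jf(b)$ is equivalent to $\Lambda_n\times\Omega\Sigma^{2n}\Lambda_n$, and we use it as our model for $G_n$.

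\begin{lemma}\label{lem:Y}
There are weak equivalences $Y_k\to\Gamma\times\Conf_k(\mathring B)\times G_n^k$ which commute with permuting and forgetting marked points.
\end{lemma}

\begin{proof}
Send $(s,x)$ to $s$, $x$, and the paths $t\mapsto s((1-t)x_a+tb)$. The evaluation $\Gamma\times\Conf_k(\mathring B)\to\Phi^k$ is a Serre fibration, so $Y_k$ is its homotopy pullback along $\Lambda_n^k\to\Phi^k$. The paths above form a homotopy from the evaluation to a constant map. They therefore identify this homotopy pullback with the stated product.
\end{proof}

For a finite set $S$, let $D(S)\subset H^*(\Conf_S(\C))$ be the sum of the $A_\pi$ over the partitions of $S$ without singletons. It vanishes in degrees below $|S|/2$, and $D([k])=D_k$. We have
\begin{equation}\label{eq:support}
H^*(\Conf_\mu(\C))=\bigoplus_{S\subset[\mu]}D(S),\qquad D(S')\cdot D(S'')\subset D(S'\cup S'').
\end{equation}
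This is the decomposition by support familiar from \cite{CEF}. Define
\[ R_n=\bigoplus_{k\ge0}\Big(H^*(\Conf_k(\C^n)\times G_n^k;\Q)\otimes D_k\Big)^{\fS_k}. \]
An element $u\in R_n$ assigns a class $u(S)\in H^*(\Conf_S(\C^n)\times G_n^S;\Q)\otimes D(S)$ to each finite set $S$, naturally in bijections. Pulling back along the forgetful maps, we set
\begin{equation}\label{eq:product}
(uv)(S)=\sum_{S'\cup S''=S}u(S')\,v(S''),
\end{equation}
where $S'$ and $S''$ may overlap.

\begin{theorem}\label{thm:rational}
If $f$ has order at least $d$ in $n$ variables, there is an isomorphism
\[ H^*(M(f);\Q)\cong H^*(\Omega^{2n}\Sigma^{2n}\Lambda_n;\Q)\otimes R_n \]
in degrees $*\le\frac d6-2$, compatible with products.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may replace $M(f)$ by $\Mor(f)[\C]$. The K\"unneth formula and \eqref{eq:support} give
\begin{align*}
H^*(\Mor(f)[\C];\Q)&=\Big(\bigoplus_{S\subset[\mu]}H^*(\widetilde\Mor(f);\Q)\otimes D(S)\Big)^{\fS_\mu}\\
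&=\bigoplus_{k\le\mu}\big(H^*(\Mor(f)_k;\Q)\otimes D_k\big)^{\fS_k}.
\end{align*}
The second equality holds because the permutations fixing $S$ pointwise act trivially on $D(S)$. By \eqref{eq:support}, the product on the last expression is given by \eqref{eq:product}.

In the stated range, Theorem~\ref{thm:marked} and \eqref{eq:range} let us replace $\Mor(f)_k$ by $Y_k$, compatibly with forgetting points. The bound $k\le\mu$ is then automatic, since $\mu\ge d-1$. We conclude by Lemma~\ref{lem:Y}.
\end{proof}

To make the Betti numbers explicit, let $\nu_j(x)=\frac1j\sum_{e\mid j}\operatorname{M\ddot ob}(j/e)\,x^e$. Put $\beta(t)=\sum_i(-t)^i\dim H^i(G_n;\Q)$, and define polynomials $c_{j,m}(t)$ by
\[ \sum_{m\ge0}c_{j,m}(t)z^m=(1+t^jz)^{\nu_j(1/t)}e^{-z/j}. \]

\begin{corollary}\label{cor:series}
With $u=t^{2n-1}$, we have
\[ \sum_i(-t)^i\dim R_n^i=\prod_{j\ge1}\sum_{m\ge0}c_{j,m}(t)\,\beta(t^j)^m\,j^m\,m!\,u^{jm}\binom{\nu_j(1/u)}{m}. \]
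\end{corollary}

\begin{proof}
Let $\sigma\in\fS_k$ have $m_j$ cycles of length $j$, and take traces with weight $(-t)^i$ in degree $i$. By Lehrer's formula \cite{Leh}, the trace of $\sigma$ on $H^*(\Conf_k(\C))$ is
\[ \prod_jj^{m_j}\,m_j!\,t^{jm_j}\binom{\nu_j(1/t)}{m_j}. \]
For $\C^n$ the representation is the same, with degrees multiplied by $2n-1$ \cite{CLM}. The trace on $H^*(G_n^k;\Q)$ is $\prod_j\beta(t^j)^{m_j}$.

By \eqref{eq:support}, the cycle index series of the $D_k$ is that of the $H^*(\Conf_k(\C))$ divided by that of the trivial representations. So the trace on $D_k$, divided by the order of the centraliser of $\sigma$, is $\prod_jc_{j,m_j}(t)$. Now multiply these and sum over conjugacy classes.
\end{proof}

\subsection{Many variables}

We shall use the following form of the group completion theorem. Call a map \emph{$r$-acyclic} if its homotopy fibres have vanishing reduced homology in degrees at most $r$. This property is preserved by homotopy pullback.

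\begin{theorem}[\cite{Seg,RW,Kra}]\label{thm:scan}
Let $\Lambda$ be a connected CW complex and let $2\le e\le\infty$. For every $r$, the standard map
\[ \sigma\colon\Conf_m(\R^e)\times_{\fS_m}\Lambda^m\longrightarrow\Omega^e_m\Sigma^e(\Lambda_+) \]
is $r$-acyclic when $m$ is large enough.
\end{theorem}

Here \cite{Seg} identifies the group completion, \cite{RW} gives acyclicity in the limit $m\to\infty$, and \cite{Kra} gives stability with abelian local coefficients.

Write $\Lambda=\Lambda_n$ and $X(m)=\Conf_m(\R^\infty)\times_{\fS_m}\Lambda^m$. The critical points, labelled by their Hessians, define a map $\crit\colon\Mor(f)\to X(\mu)$. The homeomorphism $(v,h)\mapsto(hv,h)$ of $S^{2n}\wedge\Lambda_+$ induces a self-equivalence $\mathrm{tw}$ of $Q(\Lambda_+)$. Follow it by the standard splitting to obtain an equivalence
\[ (\kappa,\delta)\colon Q(\Lambda_+)\overset{\mathrm{tw}}{\longrightarrow}Q(\Lambda_+)\overset{\simeq}{\longrightarrow}Q\Lambda\times QS^0. \]
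Its second component is the restriction of the map $\delta$ from the introduction.

\begin{lemma}\label{lem:PT}
The map $\delta\circ\sigma\circ\crit$ is homotopic to a constant. Moreover, the map
\[ M_\pi(f)\longrightarrow\Lambda^k\times Q\Lambda \]
given by the Hessians at the marked points and by $\kappa\circ\sigma\circ\crit$ is a homology isomorphism in degrees $*\le\min(\lfloor d/3\rfloor-k-2,\,2n-2)$.
\end{lemma}

\begin{proof}
Choose a continuous function $r\colon\Sym\to[0,\min_{\partial B}|\nabla f|]$ which is positive exactly on $\Lambda$. Define $\chi\colon\Phi\to S^{2n}\wedge\Lambda_+$ by
\[ \chi(\xi,h)=\Big(\frac{\xi}{r(h)-|\xi|},\,h\Big)\quad\text{if }|\xi|<r(h), \]
and send all other points to the base point. Composition with $\chi$ gives a map $\chi_*\colon\Gamma\to\Omega^{2n}(S^{2n}\wedge\Lambda_+)$.

Near a non-degenerate critical point $x$, the gradient is $\operatorname{Hess}F(x)(y-x)$ to first order. Shrinking $r$ by a factor depending continuously on $F$, and then linearising, shows that $F\mapsto\chi_*(s_F)$ is stably homotopic to $\mathrm{tw}\circ\sigma\circ\crit$.

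Project first to $\Omega^{2n}S^{2n}$. After deforming $r$ to a positive constant, the resulting map on $\Gamma$ depends only on the $\C^n$-component of $s$. It therefore factors through a convex set, which proves the first assertion.

Project next to $S^{2n}\wedge\Lambda$. We have $\Phi-\Lambda\simeq S^{2n-1}$. By the exact sequence of the pair and the Thom isomorphism, $\Phi\to S^{2n}\wedge\Lambda$ is a homology equivalence. Both spaces are simply connected, so it is a weak equivalence, and hence so is $\Gamma\to\Omega^{2n}\Sigma^{2n}\Lambda$. The map from the latter to $Q\Lambda$ is $(2n+1)$-connected by Freudenthal's theorem. By Lemma~\ref{lem:Y}, the map $Y_k\to\Lambda^k\times\Gamma$ is $(2n-1)$-connected. The second assertion now follows from Theorem~\ref{thm:marked}.
\end{proof}

\begin{theorem}\label{thm:limit}
Let $f$ have order at least $d$ in $n$ variables.
\begin{enumerate}
\item The rings $H^*(M(f))$ and $H^*(\fF)$ are isomorphic in degrees $*\le\min(\frac d6-2,\,n-2)$.
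\item Let $g$ have order at least $d$ in $n'\le n$ variables. Every adjacency map $M(g)\simeq M(g+x_{n'+1}^2+\dots+x_n^2)\to M(f)$ induces an isomorphism in cohomology in degrees $*\le\min(\frac d6-2,\,n'-2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), Theorem~\ref{thm:main}(2) allows us to replace $f$ by a singularity of arbitrarily large order. We may thus take $d$ and $\mu$ as large as we like compared with $n$.

Let $W$ be the homotopy fibre of $\delta\sigma\colon X(\mu)\to Q_\mu S^0$, with the $\mu$-sheeted cover pulled back from $X(\mu)$. By Lemma~\ref{lem:PT}, the map $\crit$ lifts to $\psi\colon\Mor(f)\to W$, compatibly with the covers.

Let $k\le2n$. We have $X(\mu)_k\simeq\Lambda^k\times X(\mu-k)$. The map $X(\mu)_k\to\Lambda^k\times Q_\mu(\Lambda_+)$ is $\mathrm{id}\times\sigma$ followed by the equivalence which adds in the marked points. It is therefore $2n$-acyclic, by Theorem~\ref{thm:scan}. Its homotopy pullback $W_k\to\Lambda^k\times Q\Lambda$ is then $2n$-acyclic too. By Lemma~\ref{lem:PT}, the map $\psi_k\colon\Mor(f)_k\to W_k$ is a homology isomorphism in degrees at most $2n-2$.

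For any space $X$ with a $\mu$-sheeted cover, \eqref{eq:support} and Shapiro's lemma show that the Serre spectral sequence of $X[\C]\to X$ has
\[ E_2^{q,p}=\bigoplus_{k\le2p}H^q(X_k/\fS_k;D_k^p). \]
Arguing as in Lemma~\ref{lem:ss}, we see that $\Mor(f)[\C]\to W[\C]$ is a cohomology isomorphism in degrees at most $n-2$.

The space $W[\C]$ is the homotopy fibre of $X(\mu)[\C]\to Q_\mu S^0$. Since $\Conf_\mu(\R^\infty)$ is contractible,
\[ X(\mu)[\C]\simeq\Conf_\mu(\C)\times_{\fS_\mu}\Lambda^\mu, \]
and the projection to $X(\mu)$ is homotopic to the map induced by $\C\subset\R^\infty$. Apply Theorem~\ref{thm:scan} with $e=2$. It gives a $2n$-acyclic map from $W[\C]$ to the homotopy fibre of $\Omega^2_\mu\Sigma^2(\Lambda_+)\to Q_\mu S^0$. This is the restriction of a loop map, so we may translate to the components of degree $0$. Finally, $\Lambda_n\to\Lambda_\infty$ is $n$-connected, so this fibre has an $n$-connected map to $\fF$. Together with Theorem~\ref{thm:main}(1), this proves (1).

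For (2), let $F_0$ present the sum of $g$ and the squares. By versality, the family near $F_0$ is equivalent to a trivial extension of the unfolding of $g$ with the squares added. So the spaces $V''_\pi$ from the proof of Theorem~\ref{thm:main} are equivalent to the $M_\pi(g)$.

The map $M_\pi(g)\to M_\pi(f)$ changes Hessians by $\Lambda_{n'}\to\Lambda_n$, followed by congruence with Jacobian matrices defined over a contractible space. It also adds further critical points, which vary over the contractible space $U_\eta(F_0)$. It therefore commutes with the maps of Lemma~\ref{lem:PT}, up to homotopy and a translation of $Q\Lambda_n$. As $\Lambda_{n'}\to\Lambda_n$ is $n'$-connected, it is a homology isomorphism in degrees at most $\min(\lfloor d/3\rfloor-k-2,\,n'-1)$. We conclude by \eqref{eq:range} and Lemma~\ref{lem:ss}.
\end{proof}

\begin{corollary}
As $d$ and $n$ tend to infinity, the stable rational cohomology of $M(f)$ is a free graded commutative algebra. It has $\ell_{m+1}$ generators in each degree $m\ge1$, where
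\[ \prod_{m\ge1}\big(1-(-t)^m\big)^{(-1)^{m+1}\ell_m}=\Big(1-t\prod_{a\ge0}(1+t^{4a+1})\Big)^{-1}. \]
The stable Betti numbers begin $1,2,2,3,6,12$.
\end{corollary}

\begin{proof}
The space $\fF$ is a connected loop space. The homotopy groups of $Q_0S^0$ are finite, so $\fF$ has the rational homotopy groups of $\Omega^2_0\Sigma^2(\Lambda_{\infty+})$. Its rational cohomology is free on their duals. By the Bott--Samelson and Milnor--Moore theorems, the rational homotopy Lie algebra of $\Omega\Sigma^2(\Lambda_{\infty+})$ is free on $H_*(U/O;\Q)$ shifted up by one. The ring $H^*(U/O;\Q)$ is exterior on classes of degrees $1,5,9,\dots$. The formula is then the Poincar\'e--Birkhoff--Witt identity. It gives $\ell_2,\dots,\ell_6=2,1,1,2,4$, and hence the listed Betti numbers.
\end{proof}

\begin{thebibliography}{CLM76}

\bibitem[Arn69]{Arn} V. I. Arnold, The cohomology ring of the colored braid group, \emph{Math. Notes} 5 (1969).

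\bibitem[Arn04]{ArnP} V. I. Arnold (ed.), \emph{Arnold's Problems}, Springer and PHASIS, 2004.

\bibitem[AGV85]{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps I}, Birkh\"auser, 1985.

\bibitem[Aum21]{Aum} A. Aumonier, An h-principle for complements of discriminants, arXiv:2112.00326.

\bibitem[AD23]{AD} A. Aumonier and R. Das, Homological stability for the space of hypersurfaces with marked points, preprint, 2023.

\bibitem[Bia26]{Bia} A. Bianchi, Stable rational cohomology splitting of moduli of branched covers of curves, arXiv:2609.36884.

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[Bri73]{Bri} E. Brieskorn, Sur les groupes de tresses, S\'eminaire Bourbaki 401, Lecture Notes in Math. 317, 1973.

\bibitem[CEF15]{CEF} T. Church, J. Ellenberg and B. Farb, FI-modules and stability for representations of symmetric groups, \emph{Duke Math. J.} 164 (2015).

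\bibitem[CLM76]{CLM} F. Cohen, T. Lada and J. P. May, \emph{The Homology of Iterated Loop Spaces}, Lecture Notes in Math. 533, 1976.

\bibitem[KS90]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem[Kra19]{Kra} M. Krannich, Homological stability of topological moduli spaces, \emph{Geom. Topol.} 23 (2019).

\bibitem[Leh87]{Leh} G. Lehrer, On the Poincar\'e series associated with Coxeter group actions on complements of hyperplanes, \emph{J. London Math. Soc.} 36 (1987).

\bibitem[Loo74]{Loo} E. Looijenga, The complement of the bifurcation variety of a simple singularity, \emph{Invent. Math.} 23 (1974), 105--116.

\bibitem[Mos12]{Mos} J. Mostovoy, Truncated simplicial resolutions and spaces of rational maps, \emph{Q. J. Math.} 63 (2012).

\bibitem[Nek93]{Nek} N. A. Nekrasov, On the cohomology of the complement of the bifurcation diagram of the singularity $A_\mu$, \emph{Funct. Anal. Appl.} 27 (1993).

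\bibitem[RW13]{RW} O. Randal-Williams, `Group-completion', local coefficient systems and perfection, \emph{Q. J. Math.} 64 (2013).

\bibitem[Seg73]{Seg} G. Segal, Configuration-spaces and iterated loop-spaces, \emph{Invent. Math.} 21 (1973).

\bibitem[Tot96]{Tot} B. Totaro, Configuration spaces of algebraic varieties, \emph{Topology} 35 (1996).

\bibitem[Vas94]{Vas} V. A. Vassiliev, \emph{Complements of Discriminants of Smooth Maps: Topology and Applications}, revised ed., Amer. Math. Soc., 1994.

\bibitem[Vok07]{Vok} L. Vok\v r\'inek, A generalization of Vassiliev's h-principle, preprint, 2007.

\bibitem[Wen26]{Wen} H. Wen, The rational Picard group of simple Hurwitz spaces, arXiv:2611.37988.

\end{thebibliography}

\end{document}
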